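\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{{\cal D}}
\newcommand{\T}{{\cal T}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\hd}[1]{\par\medskip{\bf #1}\quad}
\newcommand{\done}{\hfill\rule{2mm}{4mm}\par\medskip}

\title{\Large\bf Rigidity and classification of generalized Lax representations in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
This paper asks which evolution equations have a generalized Lax representation $L_t=[A,L]+BL^s$ when $L=L(u)$ is an $N\times N$ differential operator in $l\ge2$ space variables. The differential operators $A,B$ may have any order and nonlocal coefficients. First we show that the symbol of $A$ preserves a finite dimensional space built from squared eigenfunctions. Next we prove a rigidity theorem. If the determinant of the principal symbol of $L$ is irreducible and involves at least three variables, then either every equation has a representation with $s=1$, or only changes of coordinates and gauge have one. Then we give a complete classification for the general operator of order $n$, with $nN\ge2$. Representations in which $A$ has order at least two modulo $L$ exist exactly when $l=2$ and either $s=1$, $n\le2$; or $s=1$, $n=3$, $N\le2$; or $s=2$, $n=1$. Finally, the Schr\"odinger and Dirac operators are treated as examples.
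\end{abstract}

\noindent{\bf AMS Subject: 37K10, 37K30, 35Q53.}

\section{Introduction}

In one space dimension, soliton equations are usually obtained from a Lax equation $L_t=[A,L]$. For the two-dimensional Schr\"odinger operator this equation gives nothing nontrivial (see the remarks in Ref.~\cite{Nov}). Manakov \cite{Man} replaced it by the $L$--$A$--$B$ triple $L_t=[A,L]+BL$, which preserves one energy level. Dubrovin, Krichever and Novikov \cite{DKN} developed the corresponding spectral theory, and Veselov and Novikov \cite{VN} found the hierarchy of the potential operator; see also Refs.~\cite{GMN,Car}. Flows of first order matrix operators in two variables go back to Zakharov and Shabat \cite{ZSh}.

The algebraic structure of such triples was studied by Ma \cite{Ma} and by Qiao, Cao and Strampp \cite{QCS}. The latter authors start from an arbitrary $N\times N$ spectral operator $L(u)$ in $l$ variables. They assume that a pair of Lenard operators exists and that an associated operator equation is solvable. They then obtain a category of evolution equations with generalized Lax representations (GLR), and show that the operator pairs form a Lie algebra. Their theory is formulated for every $l$, but it does not decide which equations actually occur, and all their examples have $l=1$.

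Several obstructions in higher dimensions are known. Zakharov and Schulman \cite{ZS} related additional integrals of motion to a degeneracy of the dispersion law. Zakharov and Konopelchenko \cite{ZK} showed, by expansion in powers of the field, that regular recursion operators occur only for $l=1$. Ablowitz and Nachman \cite{AN} found that constraints on multidimensional scattering data obstruct the usual construction of flows. Restrictions on dispersionless systems were obtained in Refs.~\cite{FKK,CK}. These works concern perturbation series, particular operators, or the dispersionless case. We know of no theorem covering an arbitrary spectral operator together with all orders of $A$ and all nonlocal coefficients.

The present paper gives such a theorem for the GLR
\begin{equation}
L_t=[A,L]+BL^s,\qquad s\ge1. \label{glr}
\end{equation}
Let $p$ be the determinant of the principal symbol of $L$. Suppose that $p$ is irreducible and involves at least three variables. Theorem 4.1 and Remark 4.1 give an alternative: either every equation $u_t=X$ has a representation with $s=1$, which is then vacuous, or every flow (\ref{glr}) is an infinitesimal change of coordinates and gauge. The dependence of $L$ on $u$ may be nonlinear and may involve derivatives. If $L$ contains a free matrix potential, it suffices that $p$ be squarefree, and the second alternative holds.

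Theorem 5.1 treats the general $N\times N$ operator of order $n$, where $l\ge2$ and $nN\ge2$. It has a flow (\ref{glr}) with $A$ of order at least two modulo $L$ if and only if $l=2$ and $(s,n,N)$ occurs in the table
\begin{equation}
\begin{array}{c|cccc}
s&1&1&1&2\\ \hline
n&1&2&3&1\\
N&\ \text{any}\ &\ \text{any}\ &\ 1,2\ &\ \text{any}\
\end{array} \label{table}
\end{equation}
The columns with $n\le2$ contain classical hierarchies, for which no novelty is claimed. The point is that the table is complete and that it includes the third order $2\times2$ operator.

Two ideas are borrowed. The fact that squared eigenfunctions solve the adjoint linearized equation goes back to Ref.~\cite{GGKM}. The functional equation in Lemma 4.1 is of the type introduced in Ref.~\cite{ZS}. Both are proved here in the form we need.

Section 2 defines the triples and relates them to Ref.~\cite{QCS}. Section 3 constructs the invariant space. Sections 4 and 5 prove the two main theorems, and section 6 contains examples.

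We now fix the notation. Let $\pa_\nu=\pa/\pa x_\nu$, $1\le\nu\le l$. Let $F_0\supset\C$ be a differential field of given functions, for instance $\C(x,t)$. The potentials $u=(u_1,\dots,u_m)$ are unconstrained: $F_1$ is the field of rational functions over $F_0$ in the indeterminates $\pa^\mu u_i$. By $F$ we mean any algebraically closed differential field containing $F_1$, and we enlarge it when necessary. Thus $F$ may contain nonlocal quantities such as $\pa_2^{-1}u$, or eigenfunctions.

Put $D=F[\pa_1,\dots,\pa_l]$. Let $\D$ be the ring of $N\times N$ matrices over $D$, and $\D_r$ the operators of order at most $r$. Let $H$ be the ring of $N\times N$ matrices over $F[\xi]$, and $H_r$ its homogeneous part of degree $r$. Matrix units are denoted by $\varepsilon_{ij}$, and formal adjoints by $\dagger$.

The spectral operator $L$ has order $n\ge1$ and coefficients in $F_1$. Its principal symbol is $\sigma\in H_n$. We always assume $p=\det\sigma\ne0$, and write $d=nN=\deg p$. For $X\in F^m$ let $\pa_X:F_1\to F$ be the derivation vanishing on $F_0$ with $\pa_X\pa^\mu u_i=\pa^\mu X_i$. The Gateaux derivative of $L$ is
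\[
L_*(X)=\pa_XL=\sum(\pa^\mu X_i)L_{i\mu},\qquad L_{i\mu}=\frac{\pa L}{\pa(\pa^\mu u_i)}.
\]

\section{Manakov triples and their reduced order}

In this section we make precise which flows are regarded as nontrivial.

\hd{Definition 2.1}{\it A Manakov triple of exponent $s\ge1$ consists of $A,B\in\D$ and $X\in F^m$ such that}
\begin{equation}
L_*(X)=[A,L]+BL^s. \label{tr}
\end{equation}

A triple of exponent $s$ gives one of each smaller exponent, with the same $A$ and $X$. Eq.~(\ref{tr}) is preserved by the substitution
\begin{equation}
(A,B)\longmapsto(A+CL^s,\ B-[C,L]),\qquad C\in\D. \label{sub}
\end{equation}

\hd{Definition 2.2}{\it The reduced order of a triple is the least $r\ge0$ with $A\in\D_r+\D L$. The triple is called higher if $r\ge2$. We call $X$ a point flow if
\[
L_*(X)=[c\cdot\pa+h,L]+gL
\]
for some $c\in F^l$ and $g,h\in\D_0$.}

\medskip
A point flow is an infinitesimal change of the coordinates $x$, combined with multiplication of $L$ on both sides by matrix functions.

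\hd{Remark 2.1}The positive order equations of Ref.~\cite{QCS} have the form $L_t=[W,L]+ML^s$. They are triples whenever $W$ and $M$ are differential operators. The negative order equations have the form $L_*(X)=[W,L]+L_*(K\cdot G_{-1})L^{-s}$. Whenever $WL^s$ is a differential operator, multiplication by $L^s$ turns this into the triple $(-WL^s,L_*(X),K\cdot G_{-1})$. So our results apply to both parts of that category.

\medskip
Suppose that $p$ is squarefree. Let $\Sigma\subset F^l$ be the cone $p=0$, and $\Sigma^\circ$ its dense subset where $dp\ne0$. Since $dp=\tr(\adj\sigma\,d\sigma)$, the matrix $\sigma(\xi)$ has corank one on $\Sigma^\circ$. Let the column $v(\xi)$ and the row $w(\xi)$ span its right and left kernels. Then $\adj\sigma$ is a nonzero multiple of $vw$, so
\begin{equation}
w\,d\sigma\,v\ \text{ is a nonzero multiple of }\ dp. \label{dp}
\end{equation}

\hd{Lemma 2.1}{\it Let $p$ be squarefree.

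{\rm(i)} If $b\in H$ and $bv=0$ on $\Sigma^\circ$, then $b\in H\sigma$.

{\rm(ii)} If $a,a'\in H_r$ and $\sigma a=a'\sigma$, then $av=\alpha v$ and $wa'=\alpha w$, with the same regular function $\alpha$ on $\Sigma^\circ$, homogeneous of degree $r$.}

\hd{Proof}(i) The matrix $b\adj\sigma$ vanishes on $\Sigma$, so it equals $pb'$ with $b'\in H$. Hence $b=b'\sigma$.

(ii) We have $\sigma av=0$ and $wa'\sigma=0$, so $av=\alpha v$ and $wa'=\alpha'w$. Differentiate $\sigma a=a'\sigma$ in $\xi$ and multiply by $w$ and $v$. This gives $(\alpha-\alpha')w\,d\sigma\,v=0$. Now use (\ref{dp}). \done

The next proposition shows that working in differential fields loses no smooth flows, however they depend on $u$.

\hd{Proposition 2.1}{\it Let $F_0=\C(x,t)$, and suppose that $L$ has no higher triple of exponent $s$ over any $F$. For each $r$ there is a nonzero differential polynomial $Q_r(u)$ with the following property. Let $u$ be smooth, with $Q_r(u)\ne0$ on an open set. If (\ref{tr}) holds there with smooth $X$ and smooth $A,B$ of order at most $r$, then $A+CL$ has order at most one for some smooth $C$.}

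\hd{Proof}Eq.~(\ref{tr}) is a homogeneous linear differential system over $F_1$ for the coefficients $y$ of $A,B,X$. Let ${\cal N}$ be the $F_1[\pa]$-module with generators $y$ and these equations as relations. The fraction field of the symmetric algebra of ${\cal N}$ over $F_1$ is a differential field. It contains ${\cal N}$, and $y$ is a triple over it.

By linear algebra over $F_1$ there is an operator $C(y)$, linear in $y$, such that $A+C(y)L\in\D_1$ whenever $A\in\D_1+\D L$. By hypothesis, the coefficients of order at least two in $A+C(y)L$ vanish in ${\cal N}$. So they are $F_1[\pa]$-linear combinations of the equations. Take for $Q_r$ the product of all denominators involved. \done

\section{Squared eigenfunctions and an invariant space}

In this section $L$ is arbitrary, subject to $p\neq0$, and $s\ge1$ is fixed. Let $\Psi$ be the $D[\la]$-module with generators $\psi_1,\dots,\psi_N$ and relations $L\psi=\la\psi$. Define $\Phi$ in the same way by $L^\dagger\phi=\la\phi$.

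\hd{Definition 3.1}{\it The module of squared eigenfunctions is
\[
E=(\Phi\otimes_{F[\la]}\Psi)/(\la^s),
\]
on which $\pa_\nu$ acts by the Leibniz rule. The gradients are the elements
\[
\Gamma_i=\sum_\mu(-\pa)^\mu(\phi^TL_{i\mu}\psi)\in E,\qquad1\le i\le m,
\]
and $\T$ is the $D$-module they generate. The same objects over $F_1$ are denoted by $E_1$ and $\T_1$.}

\medskip
Thus $\phi^TL_*(X)\psi\equiv\sum X_i\Gamma_i$ modulo divergences. Filter $E$ by giving $\pa_\nu$ weight $1$ and $\la$ weight $n$. In the graded module we represent $\pa^{\mu'}\phi_i\,\pa^\mu\psi_j$ by $(-\eta)^{\mu'}\xi^\mu\varepsilon_{ij}$. Then $\pa$ acts as multiplication by
\[
k=\xi-\eta.
\]

\hd{Proposition 3.1}{\it The module ${\rm gr}\,E$ is the space of $N\times N$ matrices over $F[\xi,\eta,\la]/(\la^s)$, modulo the matrices $(\sigma(\eta)-\la)\tau$ and $\tau(\sigma(\xi)-\la)$.}

\hd{Proof}Since $\det(\sigma-\la)\ne0$, the leading part of $Q(L-\la)$, for any row $Q$, is the product of the leading parts. So ${\rm gr}\,\Psi$ is the cokernel of $\sigma-\la$. This is the space of rows over $F[\xi]$, with $\la$ acting by $\sigma$. The action is injective, so ${\rm gr}\,\Psi$ is a free graded $F[\la]$-module. A homogeneous basis lifts to an $F[\la]$-basis of $\Psi$ compatible with the filtration. The same holds for $\Phi$. These bases show that ${\rm gr}$ commutes with the tensor product and with reduction modulo $\la^s$. \done

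Let $(A,B,X)$ be a triple of exponent $s$, where $A$ has order $r\ge1$ and symbol $a$. Put $A'=A+B\sum_{q=0}^{s-1}\la^qL^{s-1-q}$. Then
\begin{equation}
\pa_XL=A'(L-\la)-(L-\la)A\pmod{\la^s}. \label{AA}
\end{equation}
The order of $BL^s$ is at most $r+n$, so $A'$ has weight at most $r$. Its symbol $a'(\xi,\la)$ of weight $r$ satisfies $(\sigma-\la)a=a'(\sigma-\la)$ modulo $\la^s$.

Define $\theta:E_1\to E$ by $\pa_X$ on coefficients, by
\[
\theta\psi=A\psi,\qquad\theta\phi=-A'^\dagger\phi,
\]
and by the Leibniz rule, with $\theta$ commuting with $\pa_\nu$ and $\la$. By (\ref{AA}) and its adjoint, $\theta$ respects the relations. It raises the weight by at most $r$. On leading parts it acts by the $F[\xi,\eta,\la]$-linear map
\begin{equation}
\Theta\tau=\tau\,a(\xi)-a'(\eta,\la)\,\tau. \label{Th}
\end{equation}

\hd{Definition 3.2}{\it Put $\bar E=F(k)\otimes_{F[k]}{\rm gr}\,E$. Let $T\subset\bar E$ be the $F(k)$-span of the leading parts of all elements of $\T_1$.}

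\medskip
The space $T$ depends only on $L$ and $s$.

\hd{Theorem 3.1}{\it We have $\dim T\le\rank_D\T\le m$. For every triple as above, $\Theta T\subset T$. If $X=0$, then $\Theta T=0$.}

\hd{Proof}Elements with $F(k)$-independent leading parts are $D$-independent. This gives the first assertion.

Let $\Omega$ be the space of K\"ahler differentials of $F$ over $F_0$. It is a $D$-module, and the differential $\delta:F\to\Omega$ commutes with each $\pa_\nu$. The elements $\pa^\mu u_i$ are algebraically independent over $F_0$, so $\delta u_1,\dots,\delta u_m$ are $D$-independent. Apply $\delta$ to (\ref{AA}). By the symmetry of second partial derivatives we get
\[
L_*(\delta X)+\sum(\pa^\mu\delta u_i)\,\pa_XL_{i\mu}
=\delta A'(L-\la)-(L-\la)\delta A+A'\delta L-\delta L\,A.
\]
Multiply by $\phi^T$ and $\psi$, and work in $\Omega\otimes_FE$ modulo divergences. The first two terms on the right vanish. The last two become $-(\theta\phi)^T\delta L\,\psi-\phi^T\delta L\,\theta\psi$. Since $\delta L=\sum(\pa^\mu\delta u_i)L_{i\mu}$, integration by parts gives
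\begin{equation}
\sum\delta X_i\otimes\Gamma_i+\sum\delta u_i\otimes\theta\Gamma_i=0\quad\text{in }\Omega\otimes_DE, \label{lin}
\end{equation}
where $D$ acts on $\Omega$ from the right by $\omega Q=Q^\dagger\omega$.

The ring $D$ is an Ore domain, so its skew field of fractions ${\cal K}$ is flat over it. Hence the $\delta u_i$ remain independent in $\Omega\otimes_D{\cal K}$. Map (\ref{lin}) to $\Omega\otimes_D{\cal K}\otimes_D(E/\T)$. We find that each $\theta\Gamma_i$ is a torsion element of $E/\T$. Torsion elements form a submodule, and $\theta(Q\Gamma_i)=(\pa_XQ)\Gamma_i+Q\theta\Gamma_i$. Therefore, for each $\gamma\in\T_1$, there is a nonzero $Q\in D$ with $Q\theta\gamma\in\T$.

Let $\tau$ and $q(k)$ be the leading parts of $\gamma$ and $Q$. Then $q(k)\Theta\tau$ is either zero or the leading part of $Q\theta\gamma$. Since $\T=F\otimes_{F_1}\T_1$, it lies in $T$. Thus $\Theta\tau\in T$.

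If $X=0$, the first sum in (\ref{lin}) is absent and $\pa_X=0$. The same argument, with $E$ in place of $E/\T$, gives $Q\theta\gamma=0$. Hence $\Theta\tau=0$. \done

\section{Rigidity in three and more dimensions}

In this section $s=1$, which covers all exponents. We say that $p$ {\it involves at least three variables} if it is not a polynomial in two linear forms. A pair of irreducible components $\Sigma_i,\Sigma_j$ of $\Sigma$ is called {\it dominant} if the map $k=\xi-\eta$ from $\Sigma_i\times\Sigma_j$ to $F^l$ has dense image. In that case $F(k)$ is a subfield of $F(\Sigma_i\times\Sigma_j)$.

\hd{Lemma 4.1}{\it Let $p$ be squarefree and involve at least three variables. Let $\alpha$ be regular on $\Sigma^\circ$ and homogeneous of degree $r\ge1$. Suppose that $f=\alpha(\xi)-\alpha(\eta)$ is algebraic over $F(k)$ on every dominant pair. Then $\alpha=0$ if $r\ge2$, and $\alpha=c\cdot\xi$ for some $c\in F^l$ if $r=1$.}

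\hd{Proof}For $\xi\in\Sigma^\circ$ let $\Pi_\xi$ be the tangent hyperplane. The linear forms on $F^l$ that restrict to $d\alpha_\xi$ on $\Pi_\xi$ make up an affine line $\Lambda_\xi$ with direction $dp(\xi)$.

Suppose $\Pi_\xi\ne\Pi_\eta$. Then $k$ is a submersion at $(\xi,\eta)$, so the corresponding pair is dominant. Differentiating the minimal polynomial of $f$, we see that $df$ vanishes on $\ker dk$ on a dense open set, hence at all points of submersion. So $d\alpha_\xi$ and $d\alpha_\eta$ agree on $\Pi_\xi\cap\Pi_\eta$, and they have a common extension to $F^l$. Thus any two of our lines with different directions meet.

The directions span a space of dimension at least three. Otherwise they are annihilated by $l-2$ independent vectors $e$. For each of these, $\pa p/\pa e$ vanishes on $\Sigma$, is divisible by $p$, and so is zero. This contradicts the hypothesis on $p$.

Three of the lines with independent directions meet pairwise and are not coplanar. So they pass through one point $c$. If some $\Lambda_\xi$ missed $c$, then $\Lambda_\xi$ and $c$ would span a plane. Each of the three lines meets $\Lambda_\xi$ or is parallel to it, so all three would lie in this plane, which is impossible. Hence $c\in\Lambda_\xi$ for all $\xi$.

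Since $\xi\in\Pi_\xi$, Euler's identity gives $r\alpha(\xi)=c\cdot\xi$. Comparing degrees of homogeneity finishes the proof. \done

\hd{Theorem 4.1}{\it Let $p$ involve at least three variables. Assume one of the following:

{\rm(a)} $p$ is irreducible over $F$, and some gradient $\Gamma_i$ is nonzero;

{\rm(b)} $p$ is squarefree and $L=L_0+U$, where the entries of the matrix $U$ are $N^2$ of the potentials and $L_0$ does not depend on them.

\noindent Then every Manakov triple satisfies $A\equiv c\cdot\pa+h$ modulo $\D L$, with $c\in F^l$ and $h\in\D_0$. In particular there are no higher triples, and every equation with a GLR is a point flow.}

\hd{Proof}By (\ref{sub}) we may assume that $A$ has the least order $r$ in $A+\D L$. Suppose $r\ge1$. Then $a\notin H\sigma$, so the function $\alpha$ of Lemma 2.1 is not identically zero.

Take a dominant pair. Represent $v$ on $\Sigma_i$ by a nonzero column of $\adj\sigma$, and $w$ on $\Sigma_j$ by a nonzero row. By Proposition 3.1 we have an $F(k)$-linear map
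\[
{\rm ev}:\bar E\to F(\Sigma_i\times\Sigma_j),\qquad\tau\mapsto w(\eta)\tau v(\xi).
\]
By (\ref{Th}) and Lemma 2.1, ${\rm ev}(\Theta\tau)=f\,{\rm ev}(\tau)$, where $f=\alpha(\xi)-\alpha(\eta)$.

We claim that ${\rm ev}(T)\ne0$. In case (b), all products of a component of $\phi$ with a component of $\psi$ are gradients. So $T$ contains all constant matrices, and the claim follows. In case (a), Lemma 2.1(i) and its transpose embed both cokernels of $\sigma$ in $F(\Sigma)$. Their tensor product over $F$ is ${\rm gr}\,E$, which therefore embeds in $F(\Sigma\times\Sigma)$. So the leading part of a nonzero gradient has a nonzero image.

By Theorem 3.1, multiplication by $f$ preserves the nonzero finite dimensional space ${\rm ev}(T)$. Hence $f$ is algebraic over $F(k)$. Lemma 4.1 now forces $r=1$ and $\alpha=c\cdot\xi$. By Lemma 2.1(i), $a-c\cdot\xi\in H\sigma$.

In all cases we may therefore take $A=c\cdot\pa+h$. Then $BL=L_*(X)-[A,L]$ has order at most $n$, so $B\in\D_0$. \done

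\hd{Remark 4.1}If all $\Gamma_i$ vanish, then every $X$ belongs to a triple of exponent one. Indeed, the rule $(Q'\phi_i)(Q\psi_j)\mapsto Q'^\dagger Q\,\varepsilon_{ij}$ defines an additive map $E\to\D/(L\D+\D L)$. It kills divergences and sends $\phi^TL_*(X)\psi$ to $L_*(X)$. So $L_*(X)\in L\D+\D L$ for all $X$. The condition on the gradients in (a) thus excludes only a vacuous case.

\hd{Remark 4.2}One may give the $\pa_\nu$ positive integer weights $\varpi_\nu$ and use weighted orders and symbols throughout. The only change before the last step is in Euler's identity, which now gives $\alpha=\sum_{\varpi_\nu=r}c_\nu\xi_\nu$. Hence $r\le\max\varpi_\nu$. For $L=\pa_3-\pa_1^2-\pa_2^2+u$, with weights $(1,1,2)$, we again get $A\equiv c\cdot\pa+h$. So this three-dimensional analogue of the KP spectral operator has only point flows.

\section{Classification for the general operator}

The {\it general operator} is $L=\sum_{|\mu|\le n}U_\mu\pa^\mu$, where all entries of all the matrices $U_\mu$ are independent potentials.

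\hd{Theorem 5.1}{\it Let $l\ge2$ and $nN\ge2$. The general operator has a higher triple of exponent $s$ over some $F$ if and only if $l=2$ and $(s,n,N)$ occurs in the table (\ref{table}). In that case it has a triple of each reduced order $r\ge2$, and the vector field of this triple belongs to no triple of smaller reduced order.}

\medskip
For $l\ge3$ this follows from Theorem 4.1(b). Indeed, the conditions on $p$ are open. For $d\ge3$ they hold for a diagonal $\sigma$ whose entries are products of general linear forms. For $d=2$ they hold for a symbol with $p=\xi_1\xi_2-\xi_3^2$.

From now on $l=2$, so $m=N^2(n+1)(n+2)/2$. The gradients are the products $\phi_i\pa^\mu\psi_j$ with $|\mu|\le n$. Hence
\begin{equation}
T\ \text{ contains all matrices $\tau(\xi)$ of degree at most }n. \label{cont}
\end{equation}
Put $P(\xi,\la)=\det(\sigma(\xi)-\la)$. We need four lemmas.

\hd{Lemma 5.1}{\it {\rm(i)} The cone $\Sigma$ consists of $d$ distinct lines $Fe_i$, $e_i=(1,\omega_i)$. Every permutation of them is induced by a field automorphism of $F$ over $F_1$.

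{\rm(ii)} $P_\la(e_i,0)\ne0$.

{\rm(iii)} If $n=1$, the projective curve $P=0$ has no flex at $(e_i,0)$.

{\rm(iv)} If $(n,N)=(3,2)$, $b,b'\in H_1$ and $\sigma b=b'\sigma$, then $b$ is a scalar matrix.}

\hd{Proof}In each case one specialization of $\sigma$ suffices. For (i), the Galois group of a separable specialization embeds in the generic group. The other conditions are open.

(i) In the first $N-1$ rows put $\xi_2^n$ on the diagonal and $-\xi_1^n$ just above it. Take $(q_1,\dots,q_N)$ as the last row. The determinant $\sum q_j\xi_2^{n(j-1)}\xi_1^{n(N-j)}$ can be any binary form of degree $d$, including the form with indeterminate coefficients. So the Galois group is $S_d$. Its elements extend to $F$, which is algebraically closed.

(ii) Take a diagonal $\sigma$ with squarefree determinant.

(iii) Take $\sigma=G^{-1}(\xi_2-\xi_1\,{\rm diag}(\omega_i))$ with a general matrix $G$. For $\xi_1=1$ the branches are
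\[
\xi_2=\omega_i+\la G_{ii}+\la^2\sum_{j\ne i}\frac{G_{ij}G_{ji}}{\omega_i-\omega_j}+\cdots,
\]
and the coefficient of $\la^2$ is nonzero.

(iv) Take
\[
\sigma=\begin{pmatrix}\xi_1^3&\xi_2^3\\ \xi_1\xi_2^2&\xi_1^2\xi_2\end{pmatrix},\qquad
p=\xi_1\xi_2(\xi_1^4-\xi_2^4),\qquad v=\begin{pmatrix}\xi_2^3\\-\xi_1^3\end{pmatrix}.
\]
The form $\det(v,bv)=b_{21}\xi_2^6+(b_{11}-b_{22})\xi_1^3\xi_2^3-b_{12}\xi_1^6$ vanishes on $\Sigma$. It contains $\xi_2$ with exponents $0,1,3,4,6,7$. The two axes remove the exponents $0$ and $7$. The others are distinct modulo $4$, so the four remaining lines remove them too. \done

Call $(n,N)$ {\it admissible} if $n\le2$, or if $n=3$ and $N\le2$. Put $j_0=0$ for $n=1$, and $j_0=n$ for $n=2,3$. Write $v_i=v(e_i)$ and $w_i=w(e_i)$.

\hd{Lemma 5.2}{\it Let $(n,N)$ be admissible.

{\rm(i)} Let $j>j_0$ and $R\in\D_j$. After an extension of $F$, there is an operator $A$ of order $j-n+1$, with symbol not in $H\sigma$, such that $R+LA\in\D_{j-1}+\D L$.

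{\rm(ii)} For $s=1$, the space $\bar E$ is spanned by the matrices $\tau(\xi)$ of degree at most $j_0$.}

\hd{Proof}By Lemma 2.1, the map
\begin{equation}
H_q\to(F^N)^d,\qquad b\mapsto(b(e_i)v_i)_i, \label{ev}
\end{equation}
has kernel $H_{q-n}\sigma$. For $q\ge n-1$ its image has dimension $nN^2=dN$, so it is onto. We first show that, for $j>j_0$,
\begin{equation}
\tau\in H_j,\ \ w_i\tau(e_i)v_i=0\ \text{ for all }i\quad\Longrightarrow\quad\tau\in\sigma H_{j-n}+H_{j-n}\sigma. \label{star}
\end{equation}
The vector $\tau(e_i)v_i$ lies in the image of $\sigma(e_i)$. It suffices to find $b\in H_{j-n}$ with $\sigma(e_i)b(e_i)v_i=\tau(e_i)v_i$ for all $i$. For $j\ge2n-1$ this follows from (\ref{ev}). Only $n=3$, $j=4$ remains. If $N=1$, take $b=0$. If $N=2$, the map $b\mapsto(\sigma(e_i)b(e_i)v_i)_i$ goes from a space of dimension $8$ to the sum of the six images, which has dimension $6$. Its kernel has dimension $2$ by Lemmas 2.1(i) and 5.1(iv). So it is onto, and (\ref{star}) is proved.

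Put $r=j-n+1$, so that $r\ge n-1$. Choose $a_i\in H_r$ with $a_i(e_h)v_h=\delta_{ih}v_h$. By Lemma 2.1(i), $\sigma a_i=a_i'\sigma$ for some $a_i'\in H_r$.

(i) Let $A_i$ have symbol $a_i$. Then $LA_i\equiv R_i$ modulo $\D L$ for some $R_i\in\D_j$. For scalar functions $\alpha_i$,
\[
R+L\sum\alpha_iA_i\equiv R+\sum\big(\alpha_iR_i+[L,\alpha_i]A_i\big)\in\D_j.
\]
Let $\tau\in H_j$ be the symbol of the right side. The conditions in (\ref{star}) read
\[
\sum_{\nu=1}^2\big(w_i\sigma_{\xi_\nu}(e_i)v_i\big)\pa_\nu\alpha_i+\sum_hc_{ih}\alpha_h+c_i=0,\qquad1\le i\le d,
\]
with $c_{ih},c_i\in F$. By (\ref{dp}) the coefficient of $\pa_2\alpha_i$ is nonzero, since $\omega_i$ is a simple root. Adjoin indeterminates $\pa_1^q\alpha_i$, $q\ge0$, and define $\pa_2$ on them by these equations. This is a differential extension containing a solution with all $\alpha_i\ne0$. Now $\tau=\sigma b+b'\sigma$. Subtracting an operator with symbol $b$ from $\sum\alpha_iA_i$ gives $A$.

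(ii) Eliminate $\eta=\xi-k$, and let $\tau$ have degree $j>j_0$ in $\xi$ over $F(k)$. The matrices $\sigma(\xi-k)a_i(\xi)-a_i'(\xi)\sigma(\xi)$ are zero in $\bar E$. Their parts of degree $j$ in $\xi$ are $-(k\cdot\nabla\sigma)a_i$. By (\ref{dp}), we can subtract a combination of them so that the top part of $\tau$ satisfies the conditions in (\ref{star}). Subtracting a suitable $\sigma(\xi-k)b+b'\sigma(\xi)$ then lowers the degree. \done

\hd{Lemma 5.3}{\it If $n\ge2$, then $\dim T\le m-N^2-2$ for all $s$, and $\dim T\le m-2N^2-2$ for $s=1$. If $n=1$, then $\dim T\le m-N^2-3$ for all $s$.}

\hd{Proof}Consider the operators of order at most $n$
\[
Y=[h+c\cdot\pa+c_0L,\ L]+gL.
\]
The entries of $g,h,c,c_0$ are indeterminate functions, except that $g=0$ if $s>1$, and the scalar $c_0$ is zero if $n>1$. In each case $\phi^TY\psi$ is a divergence. After integration by parts, the coefficient of each indeterminate function must therefore vanish. This gives one $D$-linear relation among the gradients for each function. By Theorem 3.1 it suffices to show that these relations are independent.

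Give the generator of $D^m$ corresponding to $\phi_i\pa^\mu\psi_j$ the weight $|\mu|$. The leading parts of the relations are the coefficients of the entries of $g,h,c,c_0$ in
\begin{equation}
(b+g)\sigma(\xi)-\sigma(\xi-k)b,\qquad b=h+c\cdot\xi+c_0\sigma(\xi). \label{rel}
\end{equation}
Suppose that (\ref{rel}) vanishes for some $g,h,c,c_0$ over $F(k)$. We show that they are all zero.

Let $n\ge2$. Then $\det(b+g)p(\xi)=p(\xi-k)\det b$. The polynomials $p(\xi)$ and $p(\xi-k)$ are coprime, and $\deg\det b\le N<d$. So $\det b=0$, which gives $c=0$. Setting $\xi=e_i$ in (\ref{rel}) gives $hv_i=0$ for all $i$. Hence $h=0$ by Lemma 2.1(i), and then $g=0$.

Let $n=1$; here we need only the relations with $g=0$. Then $b\sigma(\xi)=\sigma(\eta)b$ with independent variables $\xi,\eta$. The matrices $\sigma(\xi)$ and $\sigma(\eta)$ have no common eigenvalue, as the specialization $\eta=0$ shows. So $b=0$. Since $\sigma$ is not scalar, $h$, $c$ and $c_0$ vanish. \done

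We next describe $\bar E$ for any $s$. It is a module over
\[
Z=F(k)[\xi,\la]/\big(\la^s,\ P(\xi,\la),\ P(\xi-k,\la)\big).
\]
The points of $Z$ are indexed by the ordered pairs $i\ne j$. They are
\[
\la=0,\quad\xi=ze_i,\quad\eta=ye_j,\qquad\text{where }k=ze_i-ye_j.
\]
If $\ell_i(k)$ is a linear form vanishing at $e_i$, then $z$ is a nonzero multiple of $\ell_j$, and $y$ of $\ell_i$.

The two lines are transversal at such a point, so the local ring is $F(k)[\la]/(\la^s)$. Both $\sigma(\xi)$ and $\sigma(\eta)$ have corank one there. Hence the cokernel of $\sigma-\la$ is locally cyclic with annihilator $P$, and the local summand $\bar E_{ij}$ is free of rank one. In particular
\begin{equation}
\dim\bar E=s\,d(d-1). \label{dim}
\end{equation}
The proof of Lemma 2.1(ii) differentiates only in $\xi$, so it applies to $\sigma-\la$ modulo $\la^s$. Thus $\Theta$ is multiplication by the element $f\in Z$ with components
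\[
f_{ij}=\alpha(\xi,\la)-\alpha(\eta,\la).
\]

Let ${\cal S}$ be the subalgebra of $Z$ that preserves $T$. By Theorem 3.1, $f\in{\cal S}$. Since $T$ is defined over $F_1$, the automorphisms of Lemma 5.1(i) preserve $T$ and ${\cal S}$ while permuting the indices. We refer to this as {\it symmetry}.

\hd{Lemma 5.4}{\it Let $(n,s)$ be $(1,3)$, $(2,2)$ or $(3,2)$. Consider a higher triple in which $A$ has least order under the substitutions (\ref{sub}) and the addition of constant multiples of $L$. Then some $f_{ij}$ depends on $\la$ modulo $\la^s$.}

\hd{Proof}Suppose not. The order $r$ of $A$ is at least two. Write $a=b\sigma^q$ with $b\notin H\sigma$; by minimality $q<s$. Since $\sigma v=\la v$ on $P=0$, we have $b(e_i)v_i=\beta_iv_i$, and not all $\beta_i$ vanish.

First let $q\ge1$. Then $f_{ij}=\la^q(\beta_iz^{r-nq}-\beta_jy^{r-nq})+O(\la^{q+1})$. The forms $z,y$ are independent, so $r=nq$ and all $\beta_i$ equal one function $c$. By Lemma 2.1(i), $A=cL^q+A_0$ with $A_0\in\D_{nq-1}$. For $n\le2$ the triple is then not higher. For $n=3$ we have $q=1$, and $[A,L]$ has order at most $5$. So $B=0$, and the terms of order $5$ give
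\[
[a_0,\sigma]=(\nabla c\cdot\nabla_\xi\sigma)\,\sigma,
\]
where $a_0\in H_2$ is the symbol of $A_0$. Multiplying by $\sigma^{-1}$ and taking traces, we get $\nabla c\cdot\nabla_\xi\tr\sigma=0$. As $\tr\sigma$ is a general binary cubic, $\nabla c=0$. This contradicts minimality.

Now let $q=0$. Choose $i$ with $\beta_i\ne0$, and any $j\ne i$. By homogeneity, on the branch of $P=0$ through $Fe_i$,
\begin{align*}
\xi&=\tilde ze_i+(\kappa_i\la\tilde z^{1-n}+\gamma_i\la^2\tilde z^{1-2n}+\cdots)e_j,\\
\alpha&=\beta_i\tilde z^r+\beta_i'\la\tilde z^{r-n}+\beta_i''\la^2\tilde z^{r-2n}+\cdots\pmod{\la^s}.
\end{align*}
The same formulas hold for $\eta$, with $i,j$ interchanged and a parameter $\tilde y$. The equation $\xi-\eta=k$ becomes
\[
\tilde z=z+\kappa_j\la\tilde y^{1-n}+\gamma_j\la^2\tilde y^{1-2n}+\cdots,\qquad
\tilde y=y+\kappa_i\la\tilde z^{1-n}+\gamma_i\la^2\tilde z^{1-2n}+\cdots.
\]
For $n\ge2$, the coefficient of $\la$ in $f_{ij}$ is $r\beta_i\kappa_jz^{r-1}y^{1-n}$ plus a combination of $z^{r-n}$, $y^{r-n}$ and $y^{r-1}z^{1-n}$. For $n=1$, the coefficient of $\la^2$ is $r\beta_i\gamma_jz^{r-1}y^{-1}$ plus a combination of $z^{r-2}$, $y^{r-2}$ and $y^{r-1}z^{-1}$. In both cases $z^{r-1}$ occurs only in the first term. That term is nonzero by Lemma 5.1(ii) and (iii) respectively, a contradiction. \done

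\hd{Proof of Theorem 5.1}{\it Existence.} Let $(n,N)$ be admissible and $r\ge2$. Apply Lemma 5.2(i) with $R=0$ and $j=r+n-1$. Then apply it to the successive remainders, down to $j=n+1$. The corrections have order less than $r$. We obtain $A$ of order $r$, with symbol not in $H\sigma$, such that $[A,L]+BL\in\D_n$ for some $B$. Every element of $\D_n$ has the form $L_*(X)$. So this is a triple of exponent one and reduced order $r$.

If $n=1$, the same descent, continued down to $j=1$, gives $C$ with $B+LC\in\D_0+\D L$. Thus $B-[C,L]=g+B'L$ with $g\in\D_0$. Then
\[
[A+CL,L]+B'L^2=[A,L]+BL-gL\in\D_1,
\]
which is a triple of exponent two and reduced order $r$.

Suppose that the same $X$ belonged to a triple of smaller reduced order. The difference would be a triple of exponent one with $X=0$ and reduced order $r$. Take its representative of order $r$. By Theorem 3.1 and (\ref{cont}), all $f_{ij}=\alpha(e_i)z^r-\alpha(e_j)y^r$ vanish. Hence $\alpha=0$ and $a\in H\sigma$, a contradiction.

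\medskip
{\it Necessity for $s=1$.} Take a higher triple with $A$ of least order $r\ge2$. The numbers $\alpha_i=\alpha(e_i)$ are not all zero, and
\[
f_{ij}=\alpha_iz^r-\alpha_jy^r,\qquad f_{ji}=(-1)^{r+1}f_{ij}.
\]
Call two ordered pairs equivalent if every element of ${\cal S}$ has equal components at them. By symmetry, this relation is $S_d$-invariant. Since $Z$ is a product of copies of $F(k)$, the algebra ${\cal S}$ contains the idempotent of each class.

We claim that each class lies in a set $\{(i,j),(j,i)\}$. Suppose that $(i,j)\sim(i',j')$ with $\{i,j\}\ne\{i',j'\}$. Any $r+1$ or fewer of the powers $\ell_h^r$ are independent. If three indices are involved, or four indices and $r\ge3$, then $f_{ij}=f_{i'j'}$ forces a specified one of $\alpha_i,\alpha_j$ to vanish. If four indices are involved and $r=2$, transposing $i$ and $j$ gives $(j,i)\sim(i',j')\sim(i,j)$. Then $f_{ij}=-f_{ij}$, so $\alpha_i=0$. The same reasoning applies after any permutation of the indices. So all $\alpha_h$ vanish, a contradiction. This proves the claim.

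The points $(i,j)$ and $(j,i)$ are separated by an affine function of $\xi$. By (\ref{cont}), $T$ therefore projects onto the summand belonging to each class. Applying the idempotents gives $T=\bar E$. For $n\ge3$, Lemma 5.3 and (\ref{dim}) now yield
\[
0\ge d(d-1)-(m-2N^2-2)=\tfrac12(n-1)(n-2)N^2-nN+2.
\]
For $n=3$ the right side is $(N-1)(N-2)$, so $N\le2$. For $n\ge4$ it is positive: it equals $\frac12(n-2)(n-3)$ if $N=1$, and it is at least $2$ if $N\ge2$. Hence $(n,N)$ is admissible.

\medskip
{\it Necessity for $s\ge2$.} By the previous step $(n,N)$ is admissible. It remains to exclude the three pairs $(n,s)$ of Lemma 5.4. In these cases
\begin{equation}
T+\la^{s-1}\bar E=\bar E. \label{nak}
\end{equation}
For $s=2$ this is Lemma 5.2(ii) together with (\ref{cont}). For $n=1$, the constant matrices $\tau$ span $\bar E$ modulo $\la$, and $T$ contains both $\tau$ and $\tau\sigma(\xi)=\la\tau$.

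Suppose that a higher triple exists, normalized as in Lemma 5.4. The nilpotent part $f'$ of $f$ is then nonzero. It is a polynomial in $f$, so $f'\in{\cal S}\cap\la Z$. By (\ref{nak}), $f'\bar E=f'T\subset T$. Hence $\la^{s-1}\bar E_{ij}\subset T$ for one pair $(i,j)$, and by symmetry for all pairs. Using (\ref{nak}) again, we get $T=\bar E$.

However, by Lemma 5.3 and (\ref{dim}), the codimension of $T$ is at least
\[
N^2-3N+3,\qquad3N^2-4N+2,\qquad9N^2-6N+2
\]
for $n=1,2,3$ respectively. All three numbers are positive. This contradiction completes the proof. \done

\hd{Remark 5.1}The flows constructed above contain nonlocal variables defined by the transport equations in Lemma 5.2. We make no claim that they commute. Families with constrained potentials, such as the self-dual Yang--Mills system, and scalar vector field operators ($nN=1$) lie outside Theorems 4.1 and 5.1.

\section{Some examples}

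We apply the results to familiar operators, and then test the hypotheses of Theorem 4.1.

\hd{\large 6.1}The Schr\"odinger operator $L=\Delta+u$, $l\ge3$. By Theorem 4.1 we may take $A=c\cdot\pa+h$ and $B=g$. The terms of orders two and one in (\ref{tr}) give
\[
\pa_ic_j+\pa_jc_i=g\,\delta_{ij},\qquad2\nabla h=-\Delta c.
\]
So $c$ is a conformal Killing field. By Liouville's theorem it has degree at most two in $x$, whence $\Delta h=0$. The equations with an $L$--$A$--$B$ triple are therefore exactly
\[
u_t=c\cdot\nabla u+\frac2l({\rm div}\,c)\,u.
\]
Their vector fields form the conformal Lie algebra $so(l+2)$ over the constants. In particular, this operator has no analogue of the Novikov--Veselov equation, whatever nonlocal variables are allowed.

\hd{\large 6.2}The operator $L=\pa_1\pa_2+u$, $l=2$. Let $\rho_{x_2}=u_{x_1}$. The Novikov--Veselov flow \cite{VN}
\begin{equation}
u_t=u_{x_1x_1x_1}+3(u\rho)_{x_1},\qquad A=\pa_1^3+3\rho\,\pa_1,\qquad B=3\rho_{x_1}, \label{nv}
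\end{equation}
is a higher triple of exponent one. For $s=2$ we have $T=F(k)\cdot1$, since $m=1$. So $f$ is independent of $\la$ by Theorem 3.1. For $n=2$, the proof of Lemma 5.4 uses only that $p$ is squarefree and $P_\la(e_i,0)\ne0$. Hence there is no higher triple of exponent two, and (\ref{nv}) cannot be continued to a hierarchy of higher triples with growing exponent.

\hd{\large 6.3}The Dirac operator
\[
L=\begin{pmatrix}\pa_3&\pa_1-i\pa_2\\ \pa_1+i\pa_2&-\pa_3\end{pmatrix}+U(u),
\]
where $U$ is any nonconstant rational matrix function of $u$. Here $p=-\xi_1^2-\xi_2^2-\xi_3^2$ is irreducible. Some gradient $\phi^TU_{u_j}\psi$ is nonzero, because ${\rm gr}\,E$ has no relations of weight zero. By Theorem 4.1(a) there are only point flows. This covers scalar, magnetic and general matrix potentials at once.

\hd{\large 6.4}The matrix Schr\"odinger operator $L=\Delta+U$, $l\ge3$, with a free $N\times N$ potential. For $N>1$ the polynomial $p$ is not squarefree, but Theorem 3.1 still applies. Take $s=1$. Since $m=N^2$, the space $T$ consists of the matrices over $F(k)$. Also $a'=a$. The conditions $\varepsilon_{ii}a(\xi)-a(\eta)\varepsilon_{ii}\in T$ show that every entry $\alpha$ of $a$ satisfies $\alpha(\xi)-\alpha(\eta)\in F(k)$ on the product of two null cones. By Lemma 4.1, $\xi\cdot\xi$ divides $a$ when $r\ge2$. So there are no higher triples.

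\hd{\large 6.5}The hypotheses of Theorem 4.1 cannot simply be dropped. Eq.~(\ref{nv}) shows that three variables are needed.

The operator ${\rm diag}(\pa_1\pa_2+u,\ \pa_3^2-\pa_1^2)$ inherits the flow (\ref{nv}). So in (a), irreducibility cannot be weakened to squarefreeness.

Finally, let $L=\Delta^3+W$, where $W$ is a $2\times2$ matrix whose entry $W_{ij}$ is a general operator of order $2+2(j-i)$. For $A=\varepsilon_{12}\pa_1^2$, the commutator $[A,L]$ has the same shape as $W$. This is a higher triple with $B=0$. So squarefreeness cannot be omitted in (b).

\end{document}
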